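\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,mathtools,amssymb,lmodern}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\id}{\operatorname{id}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Kos}{Kos}
\newcommand{\Kf}{\mathbf{K}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Sb}{\mathbb{S}}
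\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\B}{\hat{\mathrm{B}}}
\newcommand{\Bm}{\mathrm{B}}
\newcommand{\Om}{\hat{\Omega}}
\newcommand{\alg}{\text{-}\mathsf{alg}}
\newcommand{\cAs}{\mathrm{cAs}}
\newcommand{\cuAs}{\mathrm{cuAs}}
\newcommand{\cuAi}{\mathrm{cuA}_\infty}
\newcommand{\cLie}{\mathrm{cLie}}
\newcommand{\cCx}{\mathrm{cCx}}
\newcommand{\cCxi}{\mathrm{cCx}_\infty}
\newcommand{\cOp}{\mathrm{cOp}}
\newcommand{\antishriek}{\text{!`}}

\title[Uncurved models and Andr\'e--Quillen cohomology]{Uncurved models and Andr\'e--Quillen cohomology\\ for algebras over a curved operad}
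\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellier-Mill\`es and Yalin compute the Andr\'e--Quillen cohomology of a complete filtered curved algebra from its bar construction, provided that the bar-cobar construction is a cofibrant resolution. They verify this under conditions on the degrees, the filtration and the curvature and, for Koszul twisting morphisms, for four operads.

We prove that a curved algebra is cofibrant if and only if its associated graded is cofibrant. It follows that the bar-cobar construction of a curved algebra is always cofibrant. We characterise the twisting morphisms for which it is always a resolution; all Koszul twisting morphisms are among them. We also determine when the bar-cobar resolution of a curved operad is cofibrant, and we make Koszul resolutions cofibrant by adding two generators.

We then show that the algebras over an arbitrary curved operad are Quillen equivalent to the algebras over an explicit weight graded dg operad, and that their Andr\'e--Quillen cohomology is ordinary Andr\'e--Quillen cohomology over that operad. For curved unital $\mathrm{A}_\infty$-algebras, one obtains weight graded dg algebras over a polynomial ring in one variable. In particular, each of them is weakly equivalent to a dg algebra with a central curvature.
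\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\subsection*{Motivations and earlier work}

In a curved associative algebra, the square of the derivation $d$ is the commutator with a curvature element, so that there is no homology. In many situations, Floer theory and formal deformation theory among them, the algebra carries a complete filtration which $d^2$ raises. The associated graded is then a dg algebra, and one can invert the maps which induce quasi-isomorphisms on it. Bellier-Mill\`es and Drummond-Cole \cite{BMDC20} built model categories of curved operads, and of algebras over them, with these weak equivalences.

Bellier-Mill\`es and Yalin \cite{BMY24} defined Andr\'e--Quillen cohomology in these model categories. Let $\alpha : \Cc \to \Pc$ be an operadic curved twisting morphism and let $A$ be a $\Pc$-algebra. Their main computation says that the cotangent complex of $A$ is quasi-free on the bar construction $\B_\alpha A$, \emph{if} $\Om_\alpha \B_\alpha A \to A$ is a cofibrant resolution. To prove cofibrancy, they arrange the generators in pairs $(\xi, \zeta)$, where $\zeta$ is a term of $d\xi$ lying one step deeper in the filtration. The pairs come from a contracting homotopy for the operator which inserts the curvature. This homotopy is found case by case, and it does not exist when the curvature vanishes.

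Our first purpose is to replace the hypotheses of these resolution theorems by necessary and sufficient conditions. The second is to identify the resulting homotopy theory, and its cohomology, with those of uncurved algebras. As in the definition of the cohomology in \cite{BMY24}, the base is a field $\Kf$ of characteristic $0$. The word \emph{weighted} means equipped with an additional $\Nb$-grading.

\subsection*{Cofibrant objects and resolutions of curved operads}

The following criterion makes the pairing of generators unnecessary.

\begin{introthm}[Proposition \ref{prop: lift resolution} and Theorem \ref{thm: detection}]
\label{thm: A}
Let $\Pc$ be a curved operad and $A$ be a $\Pc$-algebra.
\begin{enumerate}
\item The algebra $A$ is cofibrant if and only if $\Gr A$ is a cofibrant weighted dg $\Gr \Pc$-algebra.
\item Every cellular resolution of $\Gr A$ is the associated graded of a cofibrant resolution of $A$.
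\end{enumerate}
\end{introthm}

The same criterion applies to curved operads and gives the next result.

\begin{introthm}[Theorems \ref{thm: operadic bar-cobar} and \ref{thm: plus}]
\label{thm: B}
Let $\Pc$ be a curved semi-augmented operad with curvature $\theta$.
\begin{enumerate}
\item The counit $\Om \B \Pc \to \Pc$ is an acyclic fibration. Its domain is cofibrant if and only if $\theta \notin F_2\Pc$.
\item For every curved altipotent cooperad $\Cc$, the curved operad $\Om\Cc$ has a cofibrant resolution $\Om^+\Cc$ with two additional generators.
\end{enumerate}
\end{introthm}

In \cite[Theorem 1.30]{BMY24}, the operad $\Gr\Pc$ is required to be connected and bounded below for an auxiliary filtration, and the condition given for cofibrancy is a sufficient one. The Koszul resolution $\Om\Pc^\antishriek$ of \cite[Theorem 1.35]{BMY24} is shown there to be cofibrant as an $\Sb$-module. We prove that the Koszul resolutions $\cuAi$ and $\cCxi$ are not cofibrant as curved operads, whereas $\Om^+\Pc^\antishriek$ always is.

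\subsection*{Resolutions of curved algebras}

Put $\Gc = \Gr\Pc$ and $\Dc = \Gr\Cc$. We call $\alpha$ \emph{acyclic} if the two-sided twisted composite $\Gc \circ_{\Gr\alpha} \Dc \circ_{\Gr\alpha} \Gc$ is a resolution of $\Gc$.

\begin{introthm}[Theorem \ref{thm: algebraic bar-cobar} and Proposition \ref{prop: Koszul acyclic}]
\label{thm: C}
Let $\alpha : \Cc \to \Pc$ be an operadic curved twisting morphism.
\begin{enumerate}
\item The algebra $\Om_\alpha\B_\alpha A$ is cofibrant for every $\Pc$-algebra $A$.
\item The counit $\Om_\alpha\B_\alpha A \to A$ is a weak equivalence for every $A$ if and only if $\alpha$ is acyclic.
\item The twisting morphisms $\pi : \B\Pc \to \Pc$ and $\iota : \Cc \to \Om\Cc$ are always acyclic. So is every $\alpha$ for which $\Om\Cc \to \Pc$ is a graded quasi-isomorphism.
\end{enumerate}
\end{introthm}

This contains Corollaries 3.29, 3.31 and 3.32 of \cite{BMY24}. For $\pi$, these assume a lower bound on the degrees and a homogeneous curvature. For $\iota$ and for the Koszul twisting morphism $\kappa$, they give cofibrancy for the four operads $\cAs$, $\cuAs$, $\cLie$ and $\cCx$, which encode curved associative, unital associative, Lie and complex Lie algebras.

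\subsection*{Uncurved models}

Theorem \ref{thm: A} does not say that $A$ is determined by the $\Gr\Pc$-algebra $\Gr A$. However, a complex quasi-isomorphic to $\Gr A$ carries an action of a larger dg operad, and this action determines $A$ up to weak equivalence. Below, $\Kos(\Pc)(n)$ is the Koszul complex of $\Gr\Pc(n)$ for the $n$ commuting operators $-\circ_i \theta$.

\begin{introthm}[Theorems \ref{thm: flat} and \ref{thm: completion}, Corollary \ref{cor: examples}]
\label{thm: D}
Let $\Pc$ be any curved operad.
\begin{enumerate}
\item There is an explicit weighted dg operad $\Pc^\flat$ and a right Quillen equivalence $A \mapsto A^\flat$ from $\Pc$-algebras to weighted dg $\Pc^\flat$-algebras. The complex $A^\flat$ is naturally quasi-isomorphic to $\Gr A$.
\item Let $\Hc$ be a weighted dg operad and $\Pc \to \hat\Hc$ be a morphism to its completion. The completion functor from weighted dg $\Hc$-algebras to $\Pc$-algebras is a right Quillen equivalence if and only if $\Kos(\Pc) \to \Hc$ is a quasi-isomorphism.
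\item Curved unital associative algebras, and also $\cuAi$-algebras, are Quillen equivalent to weighted dg algebras over the polynomial ring $\Kf[c]$, where $c$ has degree $-2$ and weight $1$. Similar statements hold for $\cAs$, $\cLie$, $\cCx$, for their homotopy versions, and for the category of curved operads itself.
\end{enumerate}
\end{introthm}

In all the cases of (3), every object is therefore weakly equivalent to one in which the curvature is central, $d^2 = 0$, and the filtration comes from a grading respected by the whole structure.

\subsection*{Andr\'e--Quillen cohomology}

Together, these results strengthen the cohomological theorem of \cite{BMY24} as follows. The subscript $r$ denotes the part of weight $r$ of the usual cohomology of a weighted dg algebra.

\begin{introthm}[Theorems \ref{thm: AQ bar} and \ref{thm: AQ flat}]
\label{thm: E}
Let $A$ be an algebra over a curved operad $\Pc$ and $M$ be an $A$-module.
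\begin{enumerate}
\item For every acyclic $\alpha : \Cc \to \Pc$, the cotangent complex of $A$ is quasi-free on $\B_\alpha A$, and the twisted complex $\Hom(\B_\alpha A, M)$ computes $H^\bullet_{AQ}(A,M)$.
\item There is an isomorphism $H^\bullet_{AQ}(A,M) \cong H^\bullet_{AQ}(A^\flat, M^\flat)_0$.
\end{enumerate}
\end{introthm}

We do not discuss the relation with derived analytic geometry studied in the last section of \cite{BMY24}.

\subsection*{Other approaches to curved algebras}

The result closest to Theorem \ref{thm: D} is due to Calaque, Campos and Nuiten \cite{CCN21}. Working with $\infty$-morphisms and without curved operads, they identify curved $\mathrm{L}_\infty$-algebras, and more generally algebroids, with graded uncurved ones lying over a fixed object. The case of $\cLie$ in Theorem \ref{thm: D} is a counterpart of their theorem. What is new here is the treatment of all curved operads, augmented or not, and the criterion (2). They also test the cofibrancy of complete dg modules on the associated graded \cite[Proposition 2.22]{CCN21}.

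The construction of $\Pc^\flat$ adapts to operads a known device for associative algebras: the endomorphisms of a curved module form an uncurved dg algebra. It is used by Chuang, Lazarev and Mannan \cite{CLM16} and, for curved deformations, by Lowen and Van den Bergh \cite{LVdB15} and by Lehmann and Lowen \cite{LL24}. The operad we start from is a matrix operad in the sense of Kapranov and Manin \cite{KM01}. The ring $\Kf[c]$ is also familiar. Formal deformations of a linear category are related to actions of a polynomial ring on a generator of cohomological degree $2$ by Lurie \cite{Lur11} and by Blanc, Katzarkov and Pandit \cite{BKP18}.

Perturbing a resolution of an associated graded object goes back to Halperin and Stasheff \cite{HS79}; see Dotsenko's appendix to \cite{KT20} for operads. The bar-cobar resolutions of non-augmented dg operads and of their algebras are due to Hirsh and Mill\`es \cite{HM12}, following Positselski \cite{Pos11}, and were developed for unbounded complexes by Le Grignou \cite{LG19}. The filtration arguments of Sections \ref{sec: operads} and \ref{sec: algebras} are of the kind used in these works. We write them out to show that no bound is needed. The homotopy theories of \cite{RL22, BL23} have other weak equivalences, and our results do not concern them.

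\section*{Notations and conventions}

The field $\Kf$ has characteristic $0$. Degrees are homological and unbounded, we write $H^n = H_{-n}$, and signs follow the Koszul rule. Operads are symmetric and may have operations of arity $0$ and $1$. We use the notations of \cite{LV12}; in particular $\Tc$ and $\Tc^c$ are the tree operad and cooperad. We use Maschke's theorem and the K\"unneth formula for the composite product $\circ$ without further mention.

\subsection*{Complete and weighted modules}

A \emph{complete module} is a graded vector space with a filtration $M = F_0M \supset F_1M \supset \cdots$ such that $M = \lim M/F_pM$ in each degree. A \emph{weighted module} is a direct sum $V = \bigoplus_{p \in \Nb} V_p$ of graded vector spaces. Weights produce no signs. The structure maps and differentials of weighted objects preserve the weight. The completion of $V$ is $\hat V = \prod_p V_p$, with $F_p\hat V = \prod_{q \geq p} V_q$.

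Choosing a complement of each $F_{p+1}M$ in $F_pM$ identifies a complete module $M$ with $\widehat{\Gr M}$, equivariantly if a finite group acts. Hence $\Gr$ takes completed sums, tensor products and composite products to the uncompleted ones. By successive approximation, a filtered map $q$ is an isomorphism if and only if $\Gr q$ is. Likewise $q$ is a \emph{strict surjection} (surjective on each $F_p$) if and only if $\Gr q$ is surjective, and then $\Gr \ker q = \ker \Gr q$.

A linear map $f$ has \emph{order at least $r$} if $f(F_p) \subset F_{p+r}$ for all $p$. Its \emph{symbol} $\sigma_r f$ is the induced map of weight $r$ between the associated graded modules. A sequence of filtered maps $f_r$ converges if each $f_{r+1}-f_r$ has order at least $r$.

\subsection*{Curved operads and their algebras}

A \emph{curved operad} is a complete operad $\Pc$ with a filtered derivation $d$ of degree $-1$ and an element $\theta \in F_1\Pc(1)$ of degree $-2$, such that $d\theta = 0$ and
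\[
d^2\mu = [\theta, \mu] = \theta \circ \mu - \textstyle\sum_i \mu \circ_i \theta .
\]
Morphisms preserve $d$ and $\theta$. We write $\Gc = \Gr\Pc$, a weighted dg operad, and $\theta_1 \in \Gc_1(1)$ for the class of $\theta$. For $a \in \Pc(1)$ of degree $-1$, we have
\begin{equation}
\label{eq: twist}
(d + [a,-])^2 = [\theta + da + a \circ a, -].
\end{equation}
When $a \in F_1\Pc$, this gives a new curved operad, the \emph{twist} of $\Pc$ by $a$ \cite[Lemma 1.2]{BMY24}.

A \emph{$\Pc^\#$-algebra} is a complete algebra over $\Pc$, with $d$ and $\theta$ forgotten. A \emph{predifferential} on it is a filtered map $d$ of degree $-1$ such that
\[
d(\mu(x_1, \dots, x_n)) = (d\mu)(x_1, \dots, x_n) + \textstyle\sum_i \pm \mu(x_1, \dots, dx_i, \dots, x_n).
\]
The map $d^2 - \theta$ is then a derivation of the $\Pc^\#$-algebra, and it commutes with $d$. A \emph{$\Pc$-algebra} is a $\Pc^\#$-algebra with a predifferential such that $d^2 = \theta$.

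Curved operads are themselves the algebras over a curved operad $\cOp$ with set of colours $\Nb$. It is the completion of the coloured operad encoding operads with a unary element $\vartheta$ of degree $-2$ and weight $1$. Its derivation is zero and its curvature is $[\vartheta,-]$ in each colour. In Sections \ref{sec: cofibrant} and \ref{sec: uncurved}, the letter $\Pc$ may also stand for $\cOp$. The colours play no role in the proofs and are omitted.

\subsection*{Model category structures}

By \cite[Theorems C.30 and C.39]{BMDC20}, recalled in \cite[Appendix A]{BMY24}, curved operads form a model category, and so do $\Pc$-algebras. A map $f$ is a weak equivalence if $\Gr f$ is a quasi-isomorphism, and a fibration if it is a strict surjection.

The algebras over a coloured dg operad in characteristic $0$ form a model category, with quasi-isomorphisms as weak equivalences and surjections as fibrations \cite{Hin97}, \cite[Section 2]{Hin15}. Taking weights as colours, this covers weighted dg operads and the category $\Oc\alg$ of weighted dg algebras over a weighted dg operad $\Oc$. In all these categories, a \emph{resolution} is an acyclic fibration, and every object is fibrant. We use the following form of \cite[Corollary 1.3.16]{Hov99}: a right Quillen functor between such categories which reflects weak equivalences is a Quillen equivalence if and only if the unit is a weak equivalence on cofibrant objects.

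\section{Cofibrant objects in the curved context}
\label{sec: cofibrant}

In this section we prove Theorem \ref{thm: A}. Although a curved algebra is not a complex, its derivations form one. We can therefore use obstruction theory along the filtration.

\subsection{Cellular objects and free algebras}

\begin{defn}
A weighted dg algebra, operad or right module over an operad is \emph{cellular} if, forgetting the differential, it is free on $V = \bigoplus_{i \in \Nb} V^i$, and $dV^i$ lies in the subobject generated by $V^{<i} = \bigoplus_{j<i} V^j$.
\end{defn}

Cellular algebras and operads are cofibrant. By the small object argument, every weighted dg algebra has a cellular resolution, and the cofibrant ones are the retracts of cellular ones.

\begin{lem}
\label{lem: cellular}
Let $X$ be a weighted dg algebra, operad or right module which is free on $U$ when the differential is forgotten. Suppose that $U$ has an exhaustive filtration $0 = U^{(-1)} \subset U^{(0)} \subset \cdots$ with $dU^{(k)} \subset U^{(k)} + \langle U^{(k-1)} \rangle$, where the brackets denote the generated subobject. Then $X$ is cellular.
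\end{lem}

\begin{proof}
The subobject $\langle U^{(k-1)}\rangle$ is stable under $d$, so $d$ induces a differential on $U^{(k)}/U^{(k-1)}$. Let $Z^{(k)} \subset U^{(k)}$ be the preimage of its cycles. Take for $V^{2k}$ a complement of $U^{(k-1)}$ in $Z^{(k)}$, and for $V^{2k+1}$ a complement of $Z^{(k)}$ in $U^{(k)}$.
\end{proof}

For a weighted dg algebra $X$ and a weighted dg $X$-module $N$, let $\Der(X,N)_r$ be the complex of derivations of weight $r$, with differential $\partial\phi = d\phi - (-1)^{|\phi|}\phi d$.

\begin{lem}
\label{lem: derivations}
If $X$ is cellular and $N$ is acyclic, then $\Der(X,N)_r$ is acyclic for all $r$.
\end{lem}

\begin{proof}
Let $\psi$ be a cycle. Suppose that $\phi$ is defined on $\langle V^{<i}\rangle$ and satisfies $\partial\phi = \psi$ there. For $v \in V^i$, the element $\psi(v) + (-1)^{|\phi|}\phi(dv)$ is a cycle of $N$. We define $\phi$ on a basis of $V^i$ by choosing elements with these boundaries.
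\end{proof}

For a weighted module $V$, let $\Pc\{V\} = \Pc \mathbin{\hat\circ} \hat V$ be the free $\Pc^\#$-algebra on $\hat V$. Its associated graded is $\Gc(V)$. A morphism $\Pc\{V\} \to X$ is freely determined by linear maps $V_p \to F_pX$, and the same holds for a predifferential on $X = \Pc\{V\}$. A derivation of order at least $r$, along a given morphism, is freely determined by linear maps $V_p \to F_{p+r}X$.

Suppose that $h, h' : \Pc\{V\} \to X$ are morphisms and that $h'-h$ has order at least $r \geq 1$ on $V$. Expanding by multilinearity, we see that $h'-h$ has order at least $r$ and that $\sigma_r(h'-h)$ is a derivation along $\Gr h$.

\begin{example}
\label{ex: free}
Let $\delta V$ be a copy of $V$, with degrees lowered by $1$ and weights raised by $1$. The formulas
\[
dv = -\delta v, \qquad d(\delta v) = -\theta(v)
\]
define a predifferential on $\Pc\{V \oplus \delta V\}$. The derivation $d^2-\theta$ vanishes on the generators, so we get a $\Pc$-algebra, denoted $\mathsf{F}(V)$. In $\Gr \mathsf{F}(V) = \Gc(V \oplus \delta V)$, we have $dv = 0$ and $d(\delta v) = -\theta_1(v)$.
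\end{example}

\subsection{Lifting from the associated graded}

\begin{prop}
\label{prop: lift map}
Let $R$ be a $\Pc$-algebra such that $\Gr R$ is cellular. Let $q : X \to Y$ be an acyclic fibration and $g : R \to Y$ be a morphism of $\Pc$-algebras. Let $h_0 : \Gr R \to \Gr X$ be a morphism of weighted dg $\Gc$-algebras with $(\Gr q) h_0 = \Gr g$. Then there is a morphism of $\Pc$-algebras $h : R \to X$ with $qh = g$ and $\Gr h = h_0$. In particular, $R$ is cofibrant.
\end{prop}

\begin{proof}
Write $\Gr R = \Gc(V)$ and lift each $V_p$ to $F_pR$. The resulting map $\Pc\{V\} \to R$ is an isomorphism of $\Pc^\#$-algebras, since it is one on the associated graded. Put $N = \ker q$. Then $\Gr N$ is an acyclic ideal of $\Gr X$, and hence a $\Gr R$-module through $h_0$.

We construct morphisms of $\Pc^\#$-algebras $h_r : R \to X$, for $r \geq 1$, such that $qh_r = g$, $\Gr h_r = h_0$, and $o_r \coloneqq dh_r - h_rd$ has order at least $r$. First lift $h_0|_{V_p}$ to a map $l : V_p \to F_pX$. The map $g - ql$ takes values in $F_{p+1}Y$. We lift it to $F_{p+1}X$ and add the result to $l$. This defines $h_1$, and $o_1$ has order at least $1$ because $h_0$ is a chain map.

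Given $h_r$, the map $o_r$ is a derivation along $h_r$ with values in $N$. It satisfies
\[
do_r + o_rd = d^2h_r - h_rd^2 = \theta h_r - h_r\theta = 0 .
\]
Thus $\sigma_ro_r$ is a cycle of $\Der(\Gr R, \Gr N)_r$. By Lemma \ref{lem: derivations}, it equals $\partial\phi$ for some $\phi$ of degree $0$. Lift $\phi|_{V_p}$ to $\tilde\phi : V_p \to F_{p+r}N$ and define $h_{r+1}$ on $V$ as $h_r - \tilde\phi$. Then $qh_{r+1} = g$, and $h_{r+1}-h_r$ has order at least $r$ with symbol $-\phi$. Therefore $\sigma_ro_{r+1} = \sigma_ro_r - \partial\phi = 0$, as required. The limit of the $h_r$ is the desired morphism.

Finally, a morphism $h_0$ always exists because $\Gr R$ is cofibrant. So $R$ is cofibrant.
\end{proof}

\begin{prop}
\label{prop: lift resolution}
Let $A$ be a $\Pc$-algebra and $q_0 : R_0 = (\Gc(V), d_0) \to \Gr A$ be a cellular resolution. There is a cofibrant resolution $q : R = (\Pc\{V\}, d) \to A$ with $\Gr R = R_0$ and $\Gr q = q_0$.
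\end{prop}

\begin{proof}
Lift $q_0$ on the generators to a morphism of $\Pc^\#$-algebras $q : \Pc\{V\} \to A$. It is a strict surjection. Its kernel $N$ has acyclic associated graded $\ker q_0$.

We construct predifferentials $d_r$, for $r \geq 1$, such that $\Gr d_r = d_0$, $qd_r = d_Aq$, and $o_r \coloneqq d_r^2 - \theta$ has order at least $r$. Lift $d_0|_{V_p}$ to $l : V_p \to F_p\Pc\{V\}$. The map $d_Aq - ql$ takes values in $F_{p+1}A$, so we can correct $l$ as in the previous proof. This gives $d_1$.

Given $d_r$, the derivation $o_r$ takes values in $N$, because $qo_r = (d_A^2-\theta)q = 0$. It commutes with $d_r$. Hence $\sigma_ro_r$ is a cycle of $\Der(R_0, \Gr N)_r$, and it equals $d_0\phi + \phi d_0$ for some $\phi$ of degree $-1$. Lift $\phi$ to a derivation $\tilde\phi : \Pc\{V\} \to N$ of order at least $r$, and put $d_{r+1} = d_r - \tilde\phi$. Then
\[
o_{r+1} = o_r - (d_r\tilde\phi + \tilde\phi d_r) + \tilde\phi^2
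\]
has order at least $r+1$, since $2r \geq r+1$. The limit $d$ of the $d_r$ satisfies $d^2 = \theta$. The map $q$ is then an acyclic fibration, and $R$ is cofibrant by Proposition \ref{prop: lift map}.
\end{proof}

\subsection{Characterisation of the cofibrant objects}

\begin{thm}
\label{thm: detection}
A $\Pc$-algebra $A$ is cofibrant if and only if the weighted dg $\Gc$-algebra $\Gr A$ is cofibrant. In particular, a curved operad $\Qc$ is cofibrant if and only if the map $\Tc(\vartheta) \to \Gr\Qc$, which sends $\vartheta$ to the class of the curvature in weight $1$, is a cofibration of weighted dg operads.
\end{thm}

\begin{proof}
Take $q : R \to A$ as in Proposition \ref{prop: lift resolution} and put $N = \ker q$. If $A$ is cofibrant, then $q$ has a section, so $\Gr A$ is a retract of the cellular algebra $\Gr R$.

Conversely, suppose that $\Gr A$ is cofibrant and let $s_0$ be a section of $\Gr q$. Apply Proposition \ref{prop: lift map} with $g = q$ and $h_0 = s_0\Gr q$. We get an endomorphism $h$ of $R$ with $qh = q$ and $\Gr h = s_0\Gr q$. It preserves $N$ and induces zero on $\Gr N$, so $h|_N$ has order at least $1$. Since $h-\id$ takes values in $N$, the map
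\[
h^{n+1} - h^n = h^n(h - \id)
\]
has order at least $n$. The powers of $h$ therefore converge to an endomorphism $h^\infty$ of the $\Pc$-algebra $R$. It vanishes on $N$ and satisfies $qh^\infty = q$. As $q$ is a strict surjection, $h^\infty$ induces a section $A \to R$ of $q$. Hence $A$ is cofibrant.

The last assertion is the case $\Pc = \cOp$.
\end{proof}

\section{Cofibrant resolutions of curved operads}
\label{sec: operads}

We now apply Theorem \ref{thm: detection} to the operadic bar and cobar constructions of \cite[Section 1.2]{BMY24}.

\subsection{The bar and cobar constructions on the associated graded}

Let $\Cc$ be a curved altipotent cooperad. We use only one consequence of altipotence: $\Dc = \Gr\Cc$ is a conilpotent coaugmented curved cooperad (see \cite[Lemma 1.19]{BMY24}). In other words, $\Dc = I \oplus \overline{\Dc}$, $d(I) = 0$, and the iterated decompositions embed $\Dc$ in the uncompleted cooperad $\Tc^c(\overline{\Dc})$. Let $W_k\Dc$ be the preimage of the trees with at most $k$ vertices. This \emph{coradical filtration} is increasing and exhaustive. By means of the embedding, one has (see also \cite[Section 2]{LG19})
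\begin{equation}
\label{eq: coradical}
W_0\Dc = I, \qquad d(W_k\Dc) \subset W_k\Dc, \qquad \Delta(W_k\Dc) \subset W_k(\Dc \circ \Dc),
\end{equation}
where composites are filtered by the sum of the coradical degrees. The curvature of $\Dc$ vanishes on $I$. Hence $\Ec \coloneqq \bigoplus_k W_k\Dc/W_{k-1}\Dc$ is a coaugmented dg cooperad.

The cobar construction $\Om\Cc$ is the complete free operad on $s^{-1}\overline{\Cc}$. On a generator, its derivation has a constant, a linear and a quadratic term, given by the curvature, the coderivation and the decomposition of $\Cc$. Its curvature is
\begin{equation}
\label{eq: cobar curvature}
\theta_\omega = -s^{-1}\bar d(1) - s^{-2}\bar\Delta_{(1)}(1).
\end{equation}
Its associated graded is the dg operad $\Omega\Dc$ of \cite{HM12}. By \eqref{eq: coradical} and Lemma \ref{lem: cellular}, the operad $\Omega\Dc$ is cellular.

A semi-augmentation of $\Pc$ is a splitting $\Pc = I \oplus \overline{\Pc}$ of complete $\Sb$-modules. The bar construction $\B\Pc$ is the complete tree cooperad on $s\overline{\Pc}$. Its coderivation has three terms, which insert a vertex $-s\theta$, apply $d$ to a vertex, and contract an edge. Its curvature is supported on the trees with one or two vertices. The first term of the coderivation raises the filtration, so $\Gr\B\Pc$ is the bar construction $\Bm\Gc$ of \cite{HM12}.

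\subsection{The bar-cobar resolution}

\begin{lem}
\label{lem: indecomposable}
Let $\Qc$ be a cofibrant curved operad such that $\Gr\Qc = \Tc(U)$ when the differential is forgotten. Then the class $\theta_1 \in \Gr_1\Qc$ of its curvature does not belong to $\Tc(U)^{(\geq 2)}$.
\end{lem}

\begin{proof}
By Theorem \ref{thm: detection}, there are morphisms $s : \Tc(U) \to \Tc(\vartheta \oplus V)$ and $r : \Tc(\vartheta \oplus V) \to \Tc(U)$ with $rs = \id$ and $s(\theta_1) = \vartheta$. We forget the differentials and let $\varepsilon : \Tc(U) \to I$ be the projection. After replacing each generator $v \in V$ by $v - \varepsilon r(v)$, the map $\varepsilon r$ is the projection of $\Tc(\vartheta\oplus V)$ onto $I$. Then $s$ preserves the augmentations, so it sends decomposable elements to decomposable elements. But $\vartheta$ is not decomposable.
\end{proof}

\begin{thm}
\label{thm: operadic bar-cobar}
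For every curved semi-augmented operad $\Pc$, the counit $\Om\B\Pc \to \Pc$ is an acyclic fibration. The curved operad $\Om\B\Pc$ is cofibrant if and only if $\theta \notin F_2\Pc$.
\end{thm}

\begin{proof}
The complex $\Gr\Om\B\Pc = \Omega\Bm\Gc$ is spanned by trees with vertices labelled by $\overline{\Gc}$, in which each inner edge is marked as cut or uncut. We filter it by the number of vertices. This filtration is increasing, exhaustive and bounded below. Only two terms of the differential preserve the number of vertices: the one induced by the differential of $\overline{\Gc} \cong \Gc/I$, and the one which cuts an edge.

In the associated graded, a tree thus contributes the coinvariants, under its automorphisms, of a tensor product of complexes. This product has one acyclic factor $\Kf \xrightarrow{\sim} \Kf$ for each inner edge. So the trees with at least two vertices contribute no homology, and the inclusion of the subcomplex $I \oplus s^{-1}s\overline{\Gc}$ is a quasi-isomorphism. The counit maps this subcomplex isomorphically onto $\Gc$. This proves the first assertion.

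By \eqref{eq: cobar curvature}, the curvature of $\Om\B\Pc$ is $s^{-1}s\theta$. If $\theta \in F_2\Pc$, its class in weight $1$ is zero, and Lemma \ref{lem: indecomposable} shows that $\Om\B\Pc$ is not cofibrant. Otherwise this class is a non-zero closed generator of $\Omega\Bm\Gc$. Let $U^{(0)}$ be the line it spans. For $k \geq 1$, let $U^{(k)} \subset s^{-1}\overline{\Bm\Gc}$ be spanned by the trees with at most $k$ vertices. The proof of Lemma \ref{lem: cellular} presents $\Omega\Bm\Gc$ as a cellular operad whose first stage is $\Tc(U^{(0)}) \cong \Tc(\vartheta)$. We conclude by Theorem \ref{thm: detection}.
\end{proof}

\begin{example}
The Koszul dual cooperads of $\cuAs$ and $\cCx$ have zero coderivation \cite[Theorems 2.3 and 2.9]{BMY24}. By \eqref{eq: cobar curvature} and Lemma \ref{lem: indecomposable}, their cobar constructions $\cuAi$ and $\cCxi$ are not cofibrant curved operads. This confirms the expectation of \cite[Remark 1.36]{BMY24}.
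\end{example}

\subsection{A cofibrant cobar construction}

\begin{defn}
Adjoin freely to $\Om\Cc$ two unary generators $u$ and $w$ of weight $1$ and of degrees $-1$ and $-2$. With $du = w$ and $dw = [\theta_\omega, u]$, we get a curved operad of curvature $\theta_\omega$. We denote by $\Om^+\Cc$ its twist by $u$. It has derivation $d + [u,-]$ and curvature $\theta_\omega + w + u \circ u$.
\end{defn}

\begin{thm}
\label{thm: plus}
For every curved altipotent cooperad $\Cc$, the morphism $\Om^+\Cc \to \Om\Cc$ which sends $u$ and $w$ to $0$ is a cofibrant resolution. Consequently:
\begin{enumerate}
\item $\Om^+\B\Pc \to \Pc$ is a cofibrant resolution for every curved semi-augmented operad $\Pc$;
\item $\Om^+\Pc^\antishriek \to \Pc$ is a cofibrant resolution whenever $\Om\Pc^\antishriek \to \Pc$ is a resolution.
\end{enumerate}
\end{thm}

\begin{proof}
The map preserves the derivations and the curvatures. The associated graded of $\Om^+\Cc$ is the coproduct of $\Omega\Dc$ with the free operad on the acyclic complex $\Kf u \oplus \Kf w$. Its projection onto $\Omega\Dc$ is a retraction of an acyclic cofibration, hence a surjective quasi-isomorphism.

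The class of the curvature in weight $1$ is $\vartheta = \theta_{\omega,1} + w$, and we can use it as a generator in place of $w$. Then $\Gr\Om^+\Cc$ is obtained from $\Tc(\vartheta)$ in two steps. We take the coproduct with the cellular operad $\Omega\Dc$, and we attach $u$ with $du = \vartheta - \theta_{\omega,1}$. Both steps are cofibrations, so $\Om^+\Cc$ is cofibrant by Theorem \ref{thm: detection}. The two consequences follow by composition, using Theorem \ref{thm: operadic bar-cobar} for the first.
\end{proof}

\section{Bar-cobar resolutions of curved algebras}
\label{sec: algebras}

In this section, $\Cc$ is a curved altipotent cooperad, $\Pc$ is a curved semi-augmented operad, and $\alpha : \Cc \to \Pc$ is an operadic curved twisting morphism. Thus $\alpha$ is a filtered solution of degree $-1$ of the curved Maurer--Cartan equation, and $\alpha(1) \in F_1\Pc$. The last condition says that $\alpha_0 = \Gr\alpha : \Dc \to \Gc$ vanishes on $I$.

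\subsection{The two-sided twisted composite}

For a $\Pc$-algebra $A$, the $\Pc$-algebra $\Om_\alpha\B_\alpha A$ is defined in \cite[Section 3.2]{BMY24}. Its associated graded is $\Gc \circ \Dc \circ \Gr A$, with differential $d_{\mathrm{int}} + d^r - d^l$. Here:
\begin{itemize}
\item $d_{\mathrm{int}}$ is induced by the maps $d$ of the three factors;
\item $d^r$ applies $\Delta_{(1)}$ to a label in $\Dc$, then $\alpha_0$ to the upper factor, and lets the result act on $\Gr A$;
\item $d^l$ applies $\Delta$ to a label in $\Dc$, then $\alpha_0$ to the root, and composes in $\Gc$.
\end{itemize}
By \eqref{eq: coradical} and since $\alpha_0(I) = 0$, we have the following property.
\begin{equation}
\label{eq: lower}
\text{The maps $d^r$ and $d^l$ strictly lower the total coradical degree of the labels in $\Dc$.}
\end{equation}

The same formulas, with $\Gc$ in place of $\Gr A$, define the two-sided twisted composite $\Kc_\alpha = \Gc \circ_{\alpha_0} \Dc \circ_{\alpha_0} \Gc$ of \cite[Section 5]{HM12}. The counit of $\Dc$ and the composition of $\Gc$ give a morphism of dg right $\Gc$-modules $\xi_\alpha : \Kc_\alpha \to \Gc$. The associated graded of the counit $\Om_\alpha\B_\alpha A \to A$ is the relative composite $\xi_\alpha \circ_\Gc \Gr A$.

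\begin{defn}
The twisting morphism $\alpha$ is \emph{acyclic} if $\xi_\alpha$ is a quasi-isomorphism.
\end{defn}

\subsection{The resolution theorem}

\begin{thm}
\label{thm: algebraic bar-cobar}
Let $\alpha : \Cc \to \Pc$ be an operadic curved twisting morphism.
\begin{enumerate}
\item For every $\Pc$-algebra $A$, the algebra $\Om_\alpha\B_\alpha A$ is cofibrant and the counit $\Om_\alpha\B_\alpha A \to A$ is a fibration.
\item The counit is a weak equivalence for every $A$ if and only if $\alpha$ is acyclic.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Filter the generators of $\Gr\Om_\alpha\B_\alpha A$ by $U^{(k)} = (W_k\Dc)(\Gr A)$. The maps $d_{\mathrm{int}}$ and $d^r$ preserve $U^{(k)}$, and $d^l$ sends it to $\Gc(U^{(k-1)})$ by \eqref{eq: lower}. So this algebra is cellular by Lemma \ref{lem: cellular}, and Proposition \ref{prop: lift map} applies. The counit is a strict surjection because it restricts to the identity of $I \circ I \circ A$.

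(2) Let $\Nc$ be the cone of $\xi_\alpha$. The counit is a weak equivalence at $A$ if and only if $\Nc \circ_\Gc \Gr A$ is acyclic. As a right $\Gc$-module, $\Nc$ is free on $I \oplus s(\Gc\circ\Dc)$. Filter these generators by $U^{(0)} = I$ and $U^{(k+1)} = I \oplus sW_k(\Gc\circ\Dc)$. By \eqref{eq: lower} and Lemma \ref{lem: cellular}, the module $\Nc$ is cellular, say on $\bigoplus_i V^i$.

Suppose that $\Nc$ is acyclic. We construct a $\Gc$-linear map $h$ with $dh + hd = \id$ by induction on $i$. If $h$ is defined on $V^{<i} \circ \Gc$ and $v \in V^i$, then $v - h(dv)$ is a cycle. We choose $h(v)$ with this boundary, linearly and equivariantly in $v$. The map $h \circ_\Gc \id$ contracts $\Nc \circ_\Gc \Gr A$ for every $A$.

Conversely, suppose that $\Nc \circ_\Gc \Gr A$ is acyclic for every $A$. We show by induction on $p$ that the part $\Nc_p$ of weight $p$ is acyclic. Take $A = \mathsf{F}(V)$ as in Example \ref{ex: free}, with $V$ in weight $0$. Then
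\[
\Nc \circ_\Gc \Gr A = \Nc(V \oplus \delta V).
\]
The differential is the sum of $d_\Nc$ and of a term which replaces one factor $\delta v$ by $-\theta_1(v)$. Filter the part of weight $p$ by the number $j \leq p$ of factors in $\delta V$. The $j$-th graded piece is a direct summand of $\Nc_{p-j}(V \oplus \delta V)$ with the differential $d_\Nc$ alone. For $j \geq 1$, it is acyclic by induction. Hence the remaining piece $\Nc_p(V)$ is acyclic. Taking $V = \Kf^n$ and passing to the multilinear part, we find that $\Nc_p(n)$ is acyclic for all $n$.
\end{proof}

\subsection{Acyclic twisting morphisms}

The map $\alpha_0$ corresponds to a morphism of dg operads $f : \Omega\Dc \to \Gc$. It is the associated graded of the lax morphism $\Om\Cc \to \Pc$ attached to $\alpha$ in \cite[Theorem 1.26]{BMY24}.

\begin{prop}
\label{prop: Koszul acyclic}
If $f$ is a quasi-isomorphism, then $\alpha$ is acyclic. In particular, $\iota : \Cc \to \Om\Cc$ and $\pi : \B\Pc \to \Pc$ are always acyclic, and $\kappa : \Pc^\antishriek \to \Pc$ is acyclic whenever $\Om\Pc^\antishriek \to \Pc$ is a weak equivalence.
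\end{prop}

\begin{proof}
We first treat $\iota$. Filter $\Kc_\iota = \Omega\Dc \circ (\Dc \circ \Omega\Dc)$ by the total coradical degree of the labels in the last two factors. The term $d^l$ lowers this degree, and so does the constant term of the differential of the last factor. The associated graded is therefore $\Omega\Dc \circ (\Ec \circ_\iota \Omega\Ec)$, where $\Ec \circ_\iota \Omega\Ec$ has differential $d_{\mathrm{int}} + d^r$. Now
\[
\Ec \circ \Omega\Ec = I \oplus \overline{\Omega\Ec} \oplus (\overline{\Ec} \circ \Omega\Ec).
\]
The first two summands are subcomplexes. The component $\overline{\Ec} \circ \Omega\Ec \to \Omega\Ec$ of the differential grafts the trees on the root. It is a bijection onto $\overline{\Omega\Ec} = s^{-1}\overline{\Ec} \circ \Omega\Ec$. Hence $\Ec \circ_\iota \Omega\Ec$ is the sum of $I$ and of the cone of an isomorphism. It follows that the inclusion of $\Omega\Dc \circ I \circ I$ in $\Kc_\iota$ is a quasi-isomorphism. This inclusion is a section of $\xi_\iota$, so $\iota$ is acyclic.

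In general, filter the map $f \circ \id \circ f : \Kc_\iota \to \Kc_\alpha$ by the total coradical degree of the middle factor. By \eqref{eq: lower}, its associated graded is $\Omega\Dc \circ \Ec \circ \Omega\Dc \to \Gc \circ \Ec \circ \Gc$ with the internal differentials, which is a quasi-isomorphism. Since $\xi_\alpha (f \circ \id \circ f) = f\xi_\iota$, the map $\xi_\alpha$ is a quasi-isomorphism. The case of $\pi$ follows from Theorem \ref{thm: operadic bar-cobar}.
\end{proof}

\begin{rem}
The converse is false. Take trivial filtrations, $\Pc = \Kf[x^{\pm1}]$ in arity $1$, $\Cc = I \oplus \Kf sx$ with $sx$ primitive, and $\alpha(sx) = x$. Then $f$ is the inclusion of $\Kf[x]$ in $\Kf[x^{\pm1}]$. Yet $\Kc_\alpha$ is the cone of the multiplication by $x \otimes 1 - 1 \otimes x$ on $\Pc \otimes \Pc$, which is a resolution of $\Pc$.
\end{rem}

\section{Uncurved models for curved algebras}
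\label{sec: uncurved}

In this section we prove Theorem \ref{thm: D}. No assumption is made on the curved operad $\Pc$.

\subsection{The dg operad associated with a curved operad}

Let $\Lambda = \Kf 1 \oplus \Kf e$, where $e$ has degree $1$ and weight $-1$. Let $e^+$ and $e^-$ be the endomorphisms of $\Lambda$ given by $e^+(1) = e$, $e^-(e) = 1$ and $e^+(e) = e^-(1) = 0$. They have weights $-1$ and $1$, they square to zero, and $e^+e^- + e^-e^+ = \id$. For a finite-dimensional space $S$ with weights in $\Zb$ and a complete module $M$, we put
\[
F_p(S \otimes M) = \textstyle\bigoplus_j S_j \otimes F_{p-j}M, \qquad \text{where } F_qM = M \text{ for } q \leq 0.
\]

Consider the operad $\Qc$ with $\Qc(n) = \End_\Lambda(n) \otimes \Pc(n)$. It acts on $\Lambda \otimes A$ for every $\Pc^\#$-algebra $A$. Its composition and this action respect the filtrations. The derivation $d = \id \otimes d_\Pc$ of $\Qc$ has square $[\id \otimes \theta, -]$. The element
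\[
a = e^- \otimes 1 - e^+ \otimes \theta \in F_0\Qc(1)
\]
has degree $-1$ and satisfies $da = 0$ and $a \circ a = -\id \otimes \theta$. By \eqref{eq: twist}, the derivation $d^\flat = d + [a,-]$ squares to zero. Writing $e^+$ for $e^+ \otimes 1$, we also have
\begin{equation}
\label{eq: contraction}
d^\flat e^+ = \id \otimes 1 .
\end{equation}

\begin{defn}
The weighted dg operad $\Pc^\flat$ is given by $\Pc^\flat_p = F_p\Qc$ for $p \in \Nb$, with differential $d^\flat$. For a $\Pc^\#$-algebra $A$, we put
\[
A^\flat_p = F_p(\Lambda \otimes A) = F_pA \oplus e\,F_{p+1}A .
\]
If $A$ has a predifferential $d$, we endow $A^\flat$ with the map $D = \id \otimes d + a$, that is,
\begin{equation}
\label{eq: D}
D(x + ey) = (dx + y) - e(\theta x + dy).
\end{equation}
\end{defn}

The operad $\Pc^\flat$ acts on $A^\flat$, and $D$ satisfies the Leibniz rule with respect to $d^\flat$. Formula \eqref{eq: D} gives
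\begin{equation}
\label{eq: D squared}
D^2 = \id \otimes (d^2 - \theta).
\end{equation}
We thus obtain a functor $(-)^\flat : \Pc\alg \to \Pc^\flat\alg$.

\begin{lem}
\label{lem: flat Gr}
For a $\Pc$-algebra $A$, the map $A^\flat_p \to \Gr_pA$, $x + ey \mapsto [x]$, is a surjective quasi-isomorphism. Hence $(-)^\flat$ preserves and reflects weak equivalences. It also preserves and reflects fibrations.
\end{lem}

\begin{proof}
The map is a chain map by \eqref{eq: D}. Its kernel $\Lambda \otimes F_{p+1}A$ is stable under $e^+$, and $De^+ + e^+D = \id$. The statement on fibrations is clear from the definition of $A^\flat_p$.
\end{proof}

\subsection{The Quillen equivalence}

Let $X$ be a weighted dg $\Pc^\flat$-algebra which is free on $V$ when the differential is forgotten. Consider the $\Pc^\#$-algebra $LX = \Pc\{V \oplus \delta V\}$. Let $\eta : X \to (LX)^\flat$ be the morphism of algebras given by $\eta(v) = v + e\,\delta v$. For $v \in V_p$, write $\eta(d_Xv) = x(v) + e\,y(v)$, with $x(v) \in F_pLX$ and $y(v) \in F_{p+1}LX$. We define a predifferential on $LX$ by
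\begin{equation}
\label{eq: L}
dv = -\delta v + x(v), \qquad d(\delta v) = -\theta(v) - y(v).
\end{equation}
When $d_XV = 0$, we recover $\mathsf{F}(V)$.

\begin{lem}
\label{lem: L}
The algebra $LX$ is a $\Pc$-algebra, and $\eta$ is a chain map. For every $\Pc$-algebra $A$, the map $g \mapsto g^\flat\eta$ is a bijection $\Hom_{\Pc\alg}(LX, A) \to \Hom_{\Pc^\flat\alg}(X, A^\flat)$. The construction $L$ extends to a left adjoint of $(-)^\flat$.
\end{lem}

\begin{proof}
By \eqref{eq: D} and \eqref{eq: L}, the derivation $D\eta - \eta d_X$ vanishes on $V$, hence everywhere. So $D^2\eta(v) = 0$. By \eqref{eq: D squared}, the derivation $d^2-\theta$ vanishes on $v$ and on $\delta v$, and thus on $LX$.

Forget the differentials. A morphism $LX \to A$ and a morphism $X \to A^\flat$ both amount to linear maps $V_p \to F_pA \oplus eF_{p+1}A$, so $g \mapsto g^\flat\eta$ is a bijection at this level. Moreover
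\[
Dg^\flat\eta - g^\flat\eta\, d_X = \big(\id \otimes (dg - gd)\big)\eta .
\]
This vanishes on $v$ if and only if $dg-gd$ vanishes on $v$ and $\delta v$. Hence the bijection matches the maps which commute with the differentials.

Finally, every weighted dg $\Pc^\flat$-algebra is a coequaliser of free ones, and $\Pc\alg$ is cocomplete. So the left adjoint is defined on all objects.
\end{proof}

\begin{prop}
\label{prop: unit}
The map $\eta : X \to (LX)^\flat$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
By Lemma \ref{lem: flat Gr}, it suffices to treat the chain map $\rho : X \to (LX)^\flat \to \Gr LX$. We identify $V \oplus \delta V$ with $\Lambda^* \otimes V$, in such a way that $\eta(v)$ is the canonical element of $\Lambda \otimes \Lambda^*$ tensored with $v$. Put $\Pc'(n) = \Pc(n) \otimes (\Lambda^*)^{\otimes n}$. Then
\[
\Gr LX = (\Gr\Pc')(V), \qquad \Qc = \Lambda \otimes \Pc', \qquad \Pc^\flat_p = F_p\Pc' \oplus e\,F_{p+1}\Pc' .
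\]
Under these identifications, $\eta$ sends $(\mu + e\nu)(v_1, \dots, v_n)$ to $\mu(v_1, \dots, v_n) + e\,\nu(v_1, \dots, v_n)$. So $\rho$ is induced by the surjection of $\Sb$-modules $\Pc^\flat \to \Gr\Pc'$, $\mu + e\nu \mapsto [\mu]$. Hence $\rho$ is surjective, with kernel $\Jc(V)$, where
\[
\Jc_p = \Lambda \otimes F_{p+1}\Pc' = \{ q \in F_p\Qc \mid e^+ \circ q \in F_p\Qc \}.
\]
The second description shows that $\Jc$ is a right $\Pc^\flat$-submodule of $\Pc^\flat$. It also shows that $q \mapsto e^+ \circ q$ is a weight-preserving endomorphism of degree $1$ of this right module. Let $h$ be the induced endomorphism of $\Jc(V)$.

The differential of $X$ is the sum of two terms. The first applies $d^\flat$ to the operation $q$, and its anticommutator with $h$ is the identity by \eqref{eq: contraction}. The second substitutes $d_Xv_i \in \Pc^\flat(V)$ for one of the inputs. It uses only the right action of $\Pc^\flat$ on $q$, so it anticommutes with $h$. Thus $d_Xh + hd_X = \id$ on $\ker\rho$, and $\rho$ is a quasi-isomorphism.
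\end{proof}

\begin{thm}
\label{thm: flat}
For every curved operad $\Pc$, the adjunction
\[
L : \Pc^\flat\alg \rightleftharpoons \Pc\alg : (-)^\flat
\]
is a Quillen equivalence. If $X \to A^\flat$ is a cellular resolution, then its adjoint $LX \to A$ is a cofibrant resolution.
\end{thm}

\begin{proof}
By Lemma \ref{lem: flat Gr}, the functor $(-)^\flat$ is right Quillen and reflects weak equivalences. By Proposition \ref{prop: unit}, the unit is a weak equivalence on cellular algebras, hence on their retracts. This proves the first assertion. For the second, the resolution factors as $X \to (LX)^\flat \to A^\flat$. So the last map is a surjective quasi-isomorphism, and Lemma \ref{lem: flat Gr} applies.
\end{proof}

\subsection{Models whose predifferential squares to zero}

The operad $\Pc^\flat$ is large. We now determine when it can be replaced by an operad which receives a map from $\Pc$.

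\begin{defn}
The \emph{Koszul complex of the curvature} is the weighted dg $\Sb$-module $\Kos(\Pc)$ whose Schur functor is $V \mapsto \Gr\mathsf{F}(V)$. Explicitly, $\Kos(\Pc)(n)$ is the tensor product of $\Gc(n)$ with the exterior algebra on $\delta_1, \dots, \delta_n$, which have degree $-1$ and weight $1$. For $S \subset \{1, \dots, n\}$, its differential is
\[
d(\mu \otimes \delta_S) = d\mu \otimes \delta_S + \textstyle\sum_{i \in S} \pm (\mu \circ_i \theta_1) \otimes \delta_{S \setminus \{i\}} .
\]
\end{defn}

Proposition \ref{prop: unit}, for $d_XV = 0$, says that $\Pc^\flat$ is quasi-isomorphic to $\Kos(\Pc)$ as an $\Sb$-module.

Let $\Hc$ be a weighted dg operad. Its completion $\hat\Hc$ is a curved operad with zero curvature. Fix a morphism of curved operads $f : \Pc \to \hat\Hc$, so that $f(\theta) = 0$. It induces a chain map $\bar f : \Kos(\Pc) \to \Hc$, equal to $\Gr f$ for $S = \emptyset$ and to zero otherwise. For a weighted dg $\Hc$-algebra $B$, the completion $\hat B$ is a $\Pc$-algebra through $f$. It satisfies $d^2 = 0$ and $\Gr\hat B = B$.

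\begin{thm}
\label{thm: completion}
The completion functor $\Hc\alg \to \Pc\alg$, $B \mapsto \hat B$, is a right Quillen functor. It is a Quillen equivalence if and only if $\bar f : \Kos(\Pc) \to \Hc$ is a quasi-isomorphism.
\end{thm}

\begin{proof}
\emph{The left adjoint.} Let $R = (\Pc\{U\}, d)$ be a $\Pc$-algebra. Let $\Xi R$ be the free $\Hc$-algebra on countably many copies of $U$. For $u \in U_p$ and $k \geq 0$, the $k$-th copy $u^{[k]}$ has the degree of $u$ and has weight $p+k$. Let $\zeta : R \to \widehat{\Xi R}$ be the morphism of $\Pc^\#$-algebras with $\zeta(u) = \sum_k u^{[k]}$. We define $du^{[k]}$ as the component of weight $p+k$ of $\zeta(du)$. Then $\zeta$ commutes with $d$. Moreover $d^2\zeta(u) = f(\theta)\zeta(u) = 0$, so $d^2 = 0$ on $\Xi R$. Taking weight components shows that composition with $\zeta$ identifies the morphisms $\Xi R \to B$ with the morphisms $R \to \hat B$.

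By Proposition \ref{prop: lift resolution}, any $\Pc$-algebra $A$ is a quotient $R/N$ of such an algebra. We let $\Xi A$ be the quotient of $\Xi R$ by the ideal generated by the weight components of the elements of $\zeta(N)$. This ideal is stable under $d$, and $\Xi A$ has the required universal property. Completion preserves fibrations, and it preserves and reflects weak equivalences. So it is right Quillen, and it is an equivalence if and only if the unit $\zeta$ is a weak equivalence on cofibrant algebras.

\emph{The unit on $\mathsf{F}(V)$.} In $\Xi\mathsf{F}(V)$, we have
\[
dv^{[0]} = 0, \qquad dv^{[k+1]} = -(\delta v)^{[k]}, \qquad d(\delta v)^{[k]} = 0 .
\]
So $\Xi\mathsf{F}(V)$ is free on the sum of $V^{[0]}$ and of an acyclic complex, and the projection $\Xi\mathsf{F}(V) \to \Hc(V)$ is a quasi-isomorphism. Its composite with $\Gr\zeta$ is $\bar f(V) : \Kos(\Pc)(V) \to \Hc(V)$. Hence the unit is a weak equivalence on all the algebras $\mathsf{F}(V)$ if and only if $\bar f$ is a quasi-isomorphism. These algebras are cofibrant, so the condition is necessary.

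\emph{The unit in general.} Assume that $\bar f$ is a quasi-isomorphism. The functor $\Xi$ preserves weak equivalences between cofibrant objects. By Theorem \ref{thm: flat}, it is therefore enough to treat $R = LX$, where $X$ is cellular on $V = \bigoplus_i V^i$.

We grade $\Gr R$ and $\Xi R$ by the finitely supported sequences $(m_i)_{i \in \Nb}$, where $m_i$ counts the generators coming from $V^i \oplus \delta V^i$. We compare two sequences at the largest index where they differ. This is a well-ordering. For $v \in V^i$, the terms $x(v)$ and $y(v)$ of \eqref{eq: L} belong to $\Pc\{V^{<i} \oplus \delta V^{<i}\}$. Their contributions to the differentials of $\Gr R$ and $\Xi R$ thus strictly lower the sequence $(m_i)$. The other terms of the differentials preserve it, and so does $\Gr\zeta : \Gr R \to \Xi R$. For the resulting exhaustive filtrations, the associated graded of $\Gr\zeta$ is the corresponding map for $\mathsf{F}(V)$, which is a quasi-isomorphism. By transfinite induction, $\Gr\zeta$ is a quasi-isomorphism.
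\end{proof}

\subsection{Associative algebras, Lie algebras and operads}

Suppose that $\Pc = \hat\Gc$, where $\Gc$ is a weighted operad with zero differential, and that $\theta \in \Gc_1(1)$. The relation $[\theta,-] = 0$ reads $\theta \circ \nu = \sum_i \nu \circ_i \theta$. It implies that the operadic ideal $(\theta)$ is spanned by the elements $\mu \circ_i \theta$. So $\Gc/(\theta)$ is the homology of $\Kos(\Pc)$ in exterior degree $0$. The algebras over $\Gc/(\theta)$ are the weighted dg $\Gc$-algebras on which $\theta$ acts by zero.

The operads $\cAs$, $\cuAs$, $\cLie$, $\cCx$ and $\cOp$ are of this form. In each case $\Gc$ is obtained by freely adjoining a constant $c$ of weight $1$ (called $\vartheta$ for $\cOp$), and $\theta = [c,-]$. For $\cCx$, the field is $\Rb$.

\begin{cor}
\label{cor: examples}
Let $\Pc$ be one of $\cAs$, $\cuAs$, $\cLie$, $\cCx$ and $\cOp$. Completion is a right Quillen equivalence from weighted dg $\Gc/(\theta)$-algebras, that is, dg algebras of the corresponding type with a central cycle $c$ of weight $1$, to $\Pc$-algebras. In the first four cases, it is also a right Quillen equivalence to $\Pc_\infty$-algebras, for any weak equivalence of curved operads $\Pc_\infty \to \Pc$.
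\end{cor}

\begin{proof}
By Theorem \ref{thm: completion}, we have to show that $\Kos(\Pc)(n)$ has no homology in positive exterior degree. There is nothing to prove for $n = 0$. For $n \geq 1$, we write $\Gc(n)$ as a direct sum of polynomial rings on which the operators $-\circ_i\theta$ act as linearly independent linear forms. Such forms are a regular sequence, which gives the claim.

For $\cAs$ and $\cuAs$, the space $\Gc(n)$ has as basis the words $c^{k_0}x_{\sigma(1)}c^{k_1} \cdots x_{\sigma(n)}c^{k_n}$. It is a sum of copies of $\Kf[c_0, \dots, c_n]$ indexed by $\sigma \in \Sb_n$. The operator $-\circ_{\sigma(j)}\theta$ is the multiplication by $c_{j-1} - c_j$.

For $\cLie$, consider the free Lie algebra on $c, x_1, \dots, x_n$. By Lazard's elimination theorem \cite[Chapter 0]{Reu93}, the ideal generated by the $x_i$ is the free Lie algebra on the elements $\theta^k(x_i)$, $k \geq 0$. Hence $\Gc(n) = \mathrm{Lie}(n) \otimes \Kf[t_1, \dots, t_n]$, and $-\circ_i\theta$ is the multiplication by $t_i$. The case of $\cCx$ follows by operadic suspension and by applying $\Cb \otimes_\Rb -$.

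For $\cOp$, the operations with $n$ inputs form a sum of polynomial rings, indexed by planar trees with $n$ numbered vertices and with numbered leaves. There is one variable for each edge, the root and the leaves included. The $i$-th operator is the variable of the outgoing edge of the vertex $i$, minus the sum of the variables of its incoming edges. These forms are triangular when the vertices are ordered from the root, hence independent.

Finally, $\Kos(\Pc_\infty)(n) \to \Kos(\Pc)(n)$ is a quasi-isomorphism, by the finite filtration by exterior degree. So Theorem \ref{thm: completion} applies to $\Pc_\infty$ as well.
\end{proof}

\begin{rem}
For $\cuAs$ and $\cuAi$, the uncurved side is the category of weighted unital dg algebras over $\Kf[c]$. A cofibrant resolution $R$ of $A$ gives weak equivalences $A \leftarrow R \to \hat B$ with $B = \Xi R$, and $B$ is quasi-isomorphic to $\Gr A$. The curvature element of $\hat B$ is $c$. It is central, so that $d^2 = 0$, but it need not vanish.
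\end{rem}

\section{Cohomology of algebras over a curved operad}
\label{sec: cohomology}

Let $A$ be a $\Pc$-algebra and $M$ be an $A$-module. Equivalently, $M$ is the kernel of a split square-zero extension of $\Pc$-algebras $A \ltimes M \to A$. For a cofibrant resolution $R \to A$, the filtered derivations $R \to M$ of all degrees form a complex $(\Der_A(R,M), \partial)$. By \cite[Propositions 4.13 and 4.21, Definition 4.23]{BMY24}, the Andr\'e--Quillen cohomology is
\[
H^n_{AQ}(A,M) = H^n(\Der_A(R,M), \partial).
\]
For a weighted dg algebra $B$ with a cofibrant resolution $X$, and a weighted dg $B$-module $N$, we write $H^n_{AQ}(B,N)_r = H^n(\Der(X,N)_r, \partial)$.

\subsection{Cochain complexes computing the cohomology}

\begin{thm}
\label{thm: AQ bar}
Let $A$ be a $\Pc$-algebra and $M$ be an $A$-module.
\begin{enumerate}
\item Let $\alpha : \Cc \to \Pc$ be an acyclic twisting morphism. Then the cotangent complex of $A$ is represented by a quasi-free $A$-module on $\B_\alpha A$, and
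\[
H^n_{AQ}(A,M) \cong H^n\big(\Hom(\B_\alpha A, M), \partial_\tau\big).
\]
Here $\Hom$ denotes filtered maps and $\partial_\tau$ is the twisted differential of \cite[Theorem 4.26]{BMY24}.
\item Let $\Gc(V) \to \Gr A$ be any cellular resolution. Then $H^\bullet_{AQ}(A,M)$ is computed by a differential on $\prod_p \Hom(V_p, F_pM)$. This complex has a complete filtration whose $r$-th graded piece computes $H^\bullet_{AQ}(\Gr A, \Gr M)_r$, for $r \geq 0$. In particular, $H^n_{AQ}(A,M) = 0$ if $H^n_{AQ}(\Gr A, \Gr M)_r = 0$ for all $r \geq 0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Theorem \ref{thm: algebraic bar-cobar}, the algebra $R = \Om_\alpha\B_\alpha A$ is a cofibrant resolution of $A$. This is the hypothesis under which the two assertions are proved in \cite[Theorems 4.24 and 4.26]{BMY24}. The isomorphism is given by restricting derivations of $R$ to the generators.

(2) Take $R = (\Pc\{V\}, d)$ as in Proposition \ref{prop: lift resolution}, and filter $\Der_A(R,M)$ by the order. The $r$-th step is $\prod_p\Hom(V_p, F_{p+r}M)$. So the filtration is complete, and the symbol identifies the $r$-th graded piece with $\Der(\Gr R, \Gr M)_r$. If all these pieces have zero $H^n$, then every $n$-cocycle is a coboundary by successive approximation.
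\end{proof}

\subsection{Comparison with the cohomology of dg algebras}

We put $M^\flat_p = F_pM \oplus eF_{p+1}M$, with the differential \eqref{eq: D}. It is the kernel of $(A \ltimes M)^\flat \to A^\flat$, hence a weighted dg $A^\flat$-module.

\begin{thm}
\label{thm: AQ flat}
Let $\Pc$ be a curved operad.
\begin{enumerate}
\item For every $\Pc$-algebra $A$ and every $A$-module $M$, we have
\[
H^n_{AQ}(A,M) \cong H^n_{AQ}(A^\flat, M^\flat)_0 ,
\]
where the right-hand side is computed over the dg operad $\Pc^\flat$.
\item Let $f : \Pc \to \hat\Hc$ be such that $\bar f$ is a quasi-isomorphism. For every weighted dg $\Hc$-algebra $B$ and every weighted dg $B$-module $N$, we have
\[
H^n_{AQ}(\hat B, \hat N) \cong H^n_{AQ}(B,N)_0 ,
\]
where the left-hand side is computed over $\Pc$ and the right-hand side over $\Hc$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $X \to A^\flat$ be a cellular resolution with generators $V$. By Theorem \ref{thm: flat}, the map $LX \to A$ is a cofibrant resolution. Consider
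\[
\Der_A(LX, M) \to \Der(X, M^\flat)_0, \qquad \phi \mapsto (\id \otimes \phi)\eta .
\]
A derivation $\phi$ commutes with the unary operation $\theta$, so the graded commutator of $D$ with $\id \otimes \phi$ is $\id \otimes \partial\phi$. Hence this is a chain map. It is bijective, since restriction to the generators identifies both sides with $\prod_p\Hom(V_p, F_pM \oplus eF_{p+1}M)$.

(2) Let $R = (\Pc\{U\}, d) \to \hat B$ be a cofibrant resolution as in Proposition \ref{prop: lift resolution}. Its associated graded factors as $\Gr R \to \Xi R \to B$. The first map is a quasi-isomorphism by Theorem \ref{thm: completion}, so $\Xi R \to B$ is a cofibrant resolution. The chain map
\[
\Der(\Xi R, N)_0 \to \Der_{\hat B}(R, \hat N), \qquad \phi \mapsto \hat\phi\,\zeta ,
\]
is bijective, since both sides identify with $\prod_{p,k \geq 0}\Hom(U_p, N_{p+k})$.
\end{proof}

\begin{example}
By Corollary \ref{cor: examples}, every $\cuAi$-algebra is weakly equivalent to $\hat B$ for a weighted dg $\Kf[c]$-algebra $B$. Let $N$ be a weighted dg $B$-bimodule on which $c$ acts centrally. Then $H^\bullet_{AQ}(\hat B, \hat N)$ is the cohomology of the derived $\Kf[c]$-linear derivations of weight $0$ from $B$ to $N$.
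\end{example}

\end{document}
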